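\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Complex singularities and blowup of solutions of the generalized KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\sech{\mathop{\rm sech}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}

\begin{document}
\maketitle

\noindent{\bf Abstract.}\, Whenever a smooth, real solution of the generalized Korteweg--de Vries equation
$$
u_t+u^pu_x+u_{xxx}=0
$$
blows up in finite time, its complex singularities are shown to reach the real axis. By the time the amplitude has grown to $A$, they have come within $CA^{-p/2}\log A$ of the axis, and every blowup point is a limit of such singularities. Nothing is assumed about the size of the solution or the manner of blowup. The proof rests on a Harnack inequality for holomorphic solutions. This also shows that, for $p\ge2$, only constant solutions are entire in $x$, and it yields a blowup criterion for complex-valued solutions.

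\section{Introduction}

This paper concerns the generalized Korteweg--de Vries equation
\begin{equation}\label{gkdv}
u_t+u^pu_x+u_{xxx}=0,
\end{equation}
where $p\ge2$ is an integer. Its real solutions of finite energy are global if $p<4$. For $p=4$, Martel and Merle \cite{MM1} proved that they can blow up in finite time, for instance when the initial value is a slightly amplified solitary wave (see also \cite{MMR}). For $p\ge5$, self-similar blowup is seen in computations \cite{BDKM}. Koch \cite{Ko} and Lan \cite{La} have analyzed it for real powers slightly larger than $4$.

Kruskal \cite{Kr} proposed to study the KdV equation through the motion of the poles of its solutions in the complex $x$-plane. Bona and Weissler \cite{BW}, for $p=1$, and Bona, Vento and Weissler \cite{BVW}, for $p=2$, did this for the two-soliton solutions and obtained complex-valued solutions that blow up. A stated motivation of \cite{BVW} is the expectation that a \emph{real} solution of \eqref{gkdv} blows up because conjugate singularities meet on the real axis. The same expectation underlies the method of Sulem, Sulem and Frisch \cite{SSF}, which detects blowup numerically by following the width of the strip of analyticity.

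The rigorous results usually quoted in its support go in the other direction. Kato and Masuda \cite{KM}, Bona, Gruji\'c and Kalisch \cite{BGK} and many later authors (see \cite{BC}) bound the width of the strip from \emph{below}. Their results show that the strip cannot close while the solution is smooth. At a blowup time they give the divergence of all analytic norms, but this does not produce a singularity. The functions $\lambda^{-1/2}e^{-x^2/\lambda^2}$, for example, concentrate with constant $L^2$-norm as $\lambda\to0$, and all of them are entire. We know of no earlier result that excludes blowup of \eqref{gkdv} within a fixed strip of analyticity.

Here the expectation is proved for every smooth blowing-up solution of finite energy. Let $\sigma(t)$ be the half-width of the largest strip about $\R$ to which $u(\cdot,t)$ extends holomorphically, and put
$$
\sigma_*(t)=\inf_{0\le t'\le t}\sigma(t'),\qquad A(t)=\|u(\cdot,t)\|_\infty .
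$$
We show that the amplitude of a real solution cannot even double unless
\begin{equation}\label{main1}
\sigma_*(t)\le C\,A(t)^{-p/2}\log\big(2+tA(t)^{3p/2}\big)
\end{equation}
(Theorem \ref{amp}). Apart from the logarithm and the constant, the right-hand side is the distance from $\R$ to the singularities of the solitary wave of height $A(t)$. If $u$ blows up at time $T$, then
\begin{equation}\label{main2}
\liminf_{t\to T}\frac{\sigma(t)}{(T-t)^{1/3}}\le C
\qquad\text{and}\qquad
\sigma_*(t)\le (T-t)^{1/3-o(1)}
\end{equation}
(Theorem \ref{rate}). The constants $C$ depend only on $p$, and the exponent $1/3$ is that of self-similar blowup. Moreover, the singularities accumulate at every blowup point (Theorem \ref{local}). We do not construct real blowing-up solutions for $p\ge5$. The theorems apply to all those that exist, and in particular to the known ones with smooth data for $p=4$.

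The main tool is an a priori estimate in the complex domain, which requires no bound on the solution and no boundary condition. It is proved by rescaling, in the manner of Zalcman \cite{Za} and of Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}. Where a holomorphic solution is large and varies quickly, dispersion is negligible, and the characteristics of the remaining first-order equation cross in $\C$.

The estimate also settles, for \eqref{gkdv}, a question from the study of the Painlev\'e property. Joshi, Petersen and Schubert \cite{JPS} proved nonexistence of holomorphic solutions of KdV-type equations under sign conditions on the Taylor coefficients of the data, and it has been suggested that only very special solutions can be entire \cite{KJH}. In the integrable cases $p=1,2$, Domrin \cite{Do} showed by inverse scattering that local holomorphic solutions extend meromorphically to all $x\in\C$. We find that entire solutions are constant for $p\ge2$, and that meromorphic solutions are constant for $p\ge3$.

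Sections \ref{disc} and \ref{plane} contain the complex analysis, and Sections \ref{real} and \ref{blow} treat real solutions. In Section \ref{cplx}, the blowup of vertical translates found in \cite{BW,BVW} is extended to general analytic data. Section \ref{sys} deals with coupled systems and other dispersion relations. Throughout, $D(z_0,R)$ is an open disc and $|I|>0$ is the length of the interval $I$. Constants $C$ depend only on $p$ and on their subscripts, while constants $C'$ may also depend on the solution and on other fixed parameters. We often use the invariance of \eqref{gkdv} under
\begin{equation}\label{scale}
u(x,t)\mapsto\lambda^{2/p}u(\lambda x,\lambda^3t),\qquad\lambda>0.
\end{equation}

\section{Solutions holomorphic in a disc}\label{disc}

Time is real in what follows, and solutions are not assumed to be analytic in time.

\begin{definition}
Let $\Omega\subset\C$ be open and let $I\subset\R$ be an interval. A {\rm holomorphic solution} of \eqref{gkdv} in $\Omega\times I$ is a continuous function $u(z,t)$, holomorphic in $z$, such that
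$$
u(z,t_2)-u(z,t_1)=-\int_{t_1}^{t_2}(u^pu_z+u_{zzz})(z,t)\,dt,\qquad z\in\Omega,\quad t_1,t_2\in I.
$$
The same term is used for the other equations in this section.
\end{definition}

By Cauchy's formula, all the $z$-derivatives of such a solution are continuous. They are therefore $C^1$ in $t$, and the equation may be differentiated in $z$. We begin with the equation without dispersion.

\begin{lemma}\label{hopf}
Let $U$ be a holomorphic solution of $U_s+U^pU_\zeta=0$ in $\C\times J$, where $0\in J$ and $|J|>0$. Then $U(\cdot,0)$ is constant.
\end{lemma}

\begin{proof}
The function $w=U^p$ satisfies $w_s+ww_\zeta=0$. Let $w_0=w(\cdot,0)$, fix $\zeta$, and set $h(s)=w(\zeta+sw_0(\zeta),s)-w_0(\zeta)$. Then $h'=-w_\zeta h$ and $h(0)=0$, so $h\equiv0$. Differentiating this identity in $\zeta$ gives
$$
\big(1+sw_0'(\zeta)\big)\,w_\zeta\big(\zeta+sw_0(\zeta),s\big)=w_0'(\zeta).
$$
If the first factor vanished, then so would $w_0'(\zeta)$, which is absurd. Thus the entire function $w_0'$ omits every value $-1/s$ with $s\in J\setminus\{0\}$, and it is constant by Picard's theorem. Hence $U(\zeta,0)^p=a\zeta+b$. A $p$-th power has no simple zero, so $a=0$.
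\end{proof}

\begin{lemma}\label{compact}
There is a number $K_0=K_0(p)\ge4$ with the following property. If $K\ge K_0$, $|\eps|\le K^{-2}$ and $0\in J$, then no holomorphic solution of
$$
U_s+U^pU_\zeta+\eps U_{\zeta\zeta\zeta}=0
$$
in $D(0,K/2)\times J$ satisfies both of the conditions
\begin{enumerate}
\item[{\rm(a)}] $|U_\zeta|\le2|U|+8$ everywhere, $|U(0,0)|\le1$ and $|U_\zeta(0,0)|=1$;
\item[{\rm(b)}] $|J|\ge1$, or $|U_\zeta(0,s)|\le\frac12$ for some $s\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $U$ is such a solution, with $K\ge4$, and put $\mu(s)=|U(0,s)|+4$. Gronwall's inequality along rays gives
\begin{equation}\label{exptype}
|U(\zeta,s)|\le\mu(s)e^{2|\zeta|}.
\end{equation}
By Cauchy's estimates on the unit circle and the equation,
$$
|U_s(0,s)|+|U_{\zeta s}(0,s)|\le C\mu(s)^{p+1}.
$$
Since $\mu(0)\le5$, there is a $\delta=\delta(p)\in(0,\frac12)$ such that $\mu(s)\le6$ and $|U_\zeta(0,s)|>\frac12$ for $s\in J\cap[-\delta,\delta]$. Either alternative in (b) now implies that $J$ contains $[0,\delta]$ or $[-\delta,0]$.

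If the lemma were false, there would be such solutions $U_n$ with $K_n\to\infty$, and we may suppose that the same one of these two intervals, say $J_0$, occurs for all $n$. By \eqref{exptype}, Cauchy's estimates and the equation, the $U_n$ are bounded and equicontinuous on each compact subset of $\C\times J_0$. A subsequence converges to a holomorphic solution of $U_s+U^pU_\zeta=0$ in $\C\times J_0$ with $|U_\zeta(0,0)|=1$. This contradicts Lemma \ref{hopf}.
\end{proof}

The next theorem is the Harnack inequality. It holds uniformly up to both ends of the time interval, which is essential for the applications.

\begin{theorem}\label{harnack}
Let $u$ be a holomorphic solution of \eqref{gkdv} in $D(z_0,R)\times I$ and let $B\ge R^{-2/p}$. Suppose that either
\begin{enumerate}
\item[{\rm(i)}] $|I|B^p\ge R$, or
\item[{\rm(ii)}] $|u(\cdot,a)|\le B$ in $D(z_0,R)$ for some $a\in I$.
\end{enumerate}
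Then, for $0<\theta<1$, for all $z,z'\in D(z_0,\theta R)$ and all $t\in I$,
\begin{align}
|u_z(z,t)|&\le\frac{C_\theta}{R}\big(|u(z,t)|+B\big),\label{grad}\\
|u(z,t)|&\le C_\theta\big(|u(z',t)|+B\big).\label{harn}
\end{align}
\end{theorem}

\begin{proof}
It is enough to prove \eqref{grad} at $z=z_0$. This special case, applied in $D(z,(1-\theta)R)$ with $(1-\theta)^{-2/p}B$ in place of $B$, gives \eqref{grad} in general. Gronwall's inequality on the segment from $z'$ to $z$ then gives \eqref{harn}.

The statement is invariant under translations and under \eqref{scale}, so let $z_0=0$ and $R=2$. After doubling $B$, we have $B\ge1$. Replace $I$ by a compact subinterval containing the given time. In case (i), choose it so that $|I|B^p\ge1$. In case (ii), choose it to contain $a$, and note that $|u_z(z,a)|\le B$ for $|z|<1$.

Put $d(z)=1-|z|$. Since $u_z$ is bounded on $D(0,1)\times I$, there is a smallest $K\ge K_0$ for which
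\begin{equation}\label{defK}
|u_z(z,t)|\le\frac{K}{d(z)}\Big(|u(z,t)|+\frac{BK^2}{d(z)^2}\Big),\qquad|z|<1,\quad t\in I.
\end{equation}
We claim that $K=K_0$. Taking $z=0$ will then finish the proof.

Suppose that $K>K_0$. The ratio of the left side of \eqref{defK} to the right side is continuous and tends to zero uniformly as $|z|\to1$. By the minimality of $K$, equality therefore holds at some point $(z_1,t_1)$. Set
$$
\nu=\frac{K}{d(z_1)},\qquad H=|u(z_1,t_1)|+B\nu^2,\qquad
U(\zeta,s)=\frac1H\,u\Big(z_1+\frac\zeta\nu,\;t_1+\frac{s}{\nu H^p}\Big).
$$
Then $U$ solves the equation of Lemma \ref{compact} in $D(0,K/2)\times J$, where $J=\nu H^p(I-t_1)$ and
$$
\eps=\nu^2H^{-p}\le\nu^{2-2p}\le K^{-2}.
$$
By construction, $|U(0,0)|\le1$ and $|U_\zeta(0,0)|=1$. For $|\zeta|<K/2$ we have $d(z_1+\zeta/\nu)\ge d(z_1)/2$, so \eqref{defK} gives $|u_z|\le2\nu(|u|+4B\nu^2)$ at these points. Thus $|U_\zeta|\le2|U|+8$, and (a) holds. In case (i), $|J|\ge|I|B^p\ge1$. In case (ii), at the time $s$ corresponding to $a$, we have $|U_\zeta(0,s)|\le B/(\nu H)\le K^{-3}$. So (b) holds as well, contrary to Lemma \ref{compact}.
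\end{proof}

\begin{remark}
The theorem is false for $p=1$, as is shown by the solution $u=z/(t-T)$.
\end{remark}

\section{Singularities in the complex plane}\label{plane}

For real $x$, let $\rho(x,t)$ be the supremum of the $R$ such that $u(\cdot,t)$ extends holomorphically from $(x-R,x+R)$ to $D(x,R)$, with $\rho=0$ if there is no such $R$. Then
\begin{equation}\label{rho}
\rho(x',t)\ge\rho(x,t)-|x-x'|,\qquad\sigma(t)=\inf_{x\in\R}\rho(x,t).
\end{equation}
If $u(\cdot,t)$ is real-valued and real-analytic and $\rho(x,t)<\infty$, the circle $|z-x|=\rho(x,t)$ carries a conjugate pair of singularities.

A lower bound on $\rho$ says nothing, on its face, about how the extensions depend on $t$. To conclude that singularities are really present, we need the following analogue of Hartogs' theorem.

\begin{proposition}\label{hartogs}
Let $u$ be a continuous, complex-valued distributional solution of \eqref{gkdv} in $(x_0-R,x_0+R)\times I$. If $u(\cdot,t)$ extends holomorphically to $D(x_0,R)$ for each $t\in I$, then the extension is a holomorphic solution in $D(x_0,R)\times I$.
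\end{proposition}

\begin{proof}
We may assume that $I$ is compact, so that $u(x_0,\cdot)$ is bounded. Fix $r<R$ and write $D_r=D(x_0,r)$. We use the following observation.

\smallskip
$(*)$ \emph{If $u$ is bounded on $D_{r'}\times I'$ for every $r'<r$, where $I'\subset I$ is an interval, then $u$ is a holomorphic solution in $D_r\times I'$.}
\smallskip

\noindent Indeed, continuity follows from Vitali's theorem and the continuity of $u$ for real $x$. The integrated equation then holds for real $x$, and so in $D_r$ by the identity theorem.

Call $t\in I$ regular if $u$ is a holomorphic solution in $D_r\times I'$ for some relative neighborhood $I'$ of $t$. The other times form a compact set $Z$, and we must show that $Z$ is empty. The sets
$$
E_N=\{t\in I:\ |u(\cdot,t)|\le N\text{ in }D_r\},\qquad N=1,2,\dots,
$$
cover $I$, and they are closed by Vitali's theorem. If $Z\neq\emptyset$, Baire's theorem gives an integer $N$, a point $t_0\in Z$ and an open interval $O\ni t_0$ with $Z\cap O\subset E_N$.

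Let $t\in O\cap I$ be regular. Among the points of $Z$ in the closed interval between $t$ and $t_0$, let $a$ be the one nearest to $t$. Then $a\in E_N$. Suppose that $t<a$, the other case being the same. Since $u$ is a holomorphic solution in $D_r\times[t,a)$, case (i) of Theorem \ref{harnack}, with $z'=x_0$, shows that it is bounded on $D_{r'}\times[t,a)$ for each $r'<r$. By $(*)$, it is a holomorphic solution in $D_r\times[t,a]$. Now apply case (ii) with $B=\max(N,r^{-2/p})$. This bounds $u(\cdot,t)$ on $D_{r'}$ by a constant that does not depend on $t$. Hence $u$ is bounded on $D_{r'}\times(O\cap I)$ for each $r'<r$. By $(*)$, $t_0$ is regular, a contradiction.
\end{proof}

\begin{theorem}\label{liouville}
Let $u$ be a continuous, complex-valued solution of \eqref{gkdv} in $\R\times I$. If $u(\cdot,t)$ extends to an entire function for every $t\in I$, then $u$ is constant.
\end{theorem}

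\begin{proof}
We may take $I$ bounded. By Proposition \ref{hartogs}, estimate \eqref{grad} holds at any given point for all large $R$, with $B=(R/|I|)^{1/p}$. Since $p\ge2$, letting $R\to\infty$ gives $u_z=0$. The equation then gives $u_t=0$.
\end{proof}

It follows that a description of solutions by poles alone is possible only for the KdV and modified KdV equations.

\begin{corollary}
Let $p\ge3$ and let $\Delta\subset\C$ be a disc. Every solution of \eqref{gkdv} that is meromorphic in $(z,t)\in\C\times\Delta$ is constant.
\end{corollary}

\begin{proof}
Suppose that the polar set has an irreducible component other than a line $t=\text{const}$. Near a generic point of it, $u=(z-z(t))^{-m}g$ with $m\ge1$ and $g$ holomorphic and nonzero. The term $u^pu_z$ has a pole of order $m(p+1)+1\ge m+4$ there, while the other terms have poles of order at most $m+3$. This is impossible. So $u$ is holomorphic in $\C\times\Delta'$ for some smaller disc $\Delta'$. Apply Theorem \ref{liouville} along a horizontal segment of $\Delta'$, and then the identity theorem.
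\end{proof}

\section{The amplitude of a real solution and its singularities}\label{real}

In this section and the next, $\phi\in H^\infty(\R)$ is real and nonzero, and $u\in C([0,T);H^\infty)$ is the maximal solution of \eqref{gkdv} with initial value $\phi$. The quantities
$$
M=\int u^2\,dx,\qquad E=\int\Big(\frac{u_x^2}{2}-\frac{u^{p+2}}{(p+1)(p+2)}\Big)dx
$$
are conserved. By the $H^1$ theory of Kenig, Ponce and Vega \cite{KPV}, if $T<\infty$, then $\|u_x(\cdot,t)\|_2\to\infty$ as $t\to T$. Since $\|u_x\|_2^2\le2E+MA^p$, we then have $A(t)\to\infty$ as well.

Two estimates will be used repeatedly. Integration along the curves $\dot X=u^p(X,t)$ gives
\begin{equation}\label{max}
|A(t_2)-A(t_1)|\le\int_{t_1}^{t_2}\|u_{xxx}(\cdot,t)\|_\infty\,dt,\qquad t_1<t_2.
\end{equation}
Next, suppose that $\sigma\ge R$ on an interval $I$. Proposition \ref{hartogs}, inequality \eqref{harn} and Cauchy's estimates give, for $t\in I$,
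\begin{equation}\label{cauchy}
\|\partial_x^ju(\cdot,t)\|_\infty\le\frac{C_j}{R^j}\big(A(t)+B\big),\qquad
B=\max\big\{R^{-2/p},(R/|I|)^{1/p}\big\}.
\end{equation}

Thus the dispersive term is small when the singularities are far away. By itself, \eqref{max} would still allow its effect to accumulate linearly in time. The next lemma shows that the accumulation is only logarithmic. The idea comes from the logarithmic bound of Khanin, Khmelev and Sobolevski\u{\i} \cite{KKS} for the velocities of action minimizers in a bounded potential.

\begin{lemma}\label{drift}
Let $f(U)=U^{p+1}/(p+1)$ and $0<\eps\le1$. Let $U$ and $G$ be smooth real functions on $\R\times[0,S]$ with
$$
U_t+f(U)_x=G_x,\qquad|U|\le1,\qquad|G|\le\eps,\qquad|G_x|\le\eps.
$$
If $|U(\cdot,0)|\le\frac12$ and $|U(x_1,S)|=1$ for some $x_1$, then $1\le C\sqrt\eps\,\log(2+S)$.
\end{lemma}

\begin{proof}
The hypotheses are preserved by $(U,G)\mapsto(-U,-G)$ if $p$ is even, and by $(U,G)(x,t)\mapsto(-U,G)(-x,t)$ if $p$ is odd. So we may assume that $U(x_1,S)=1$. Let $X$ solve $\dot X=U^p(X,t)$ with $X(S)=x_1$. Then $|\ddot X|\le p\eps$, $\dot X(S)=1$ and $\dot X(0)\le\frac14$. Let $a$ be the last time at which $\dot X=\frac12$. On $[a,S]$ we have $\frac12\le\dot X\le1$ and $U(X,t)>0$.

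Put $L(v)=\frac p{p+1}v^{1+1/p}$. Then
\begin{equation}\label{young}
Uv-f(U)\le L(v)\qquad\text{for }|U|\le1,\quad\tfrac12\le v\le1,
\end{equation}
with equality if $U=v^{1/p}$. For $U\ge0$ this is Young's inequality, and for $U<0$ the left side is at most $-|U|/2+|U|/(p+1)<0$.

By the equation, there is a function $\Phi$ with $\Phi_x=U$ and $\Phi_t=G-f(U)$. Let $J\subset[a,S]$ be an interval and let $v_J\in[\frac12,1]$ be the mean of $\dot X$ over $J$. Compute the increment of $\Phi$ over $J$ first along $X$, where equality holds in \eqref{young}, and then along the chord with the same endpoints. The result is
$$
\int_JL(\dot X)\,dt-\eps|J|\le|J|L(v_J)+\eps|J|.
$$
Since $L''\ge1/p$ on $[\frac12,1]$, Taylor's formula at $v_J$ gives
$$
\frac1{|J|}\int_J(\dot X-v_J)^2\,dt\le4p\eps.
$$
Hence $|v_{J'}-v_J|\le\sqrt{8p\eps}$ if $J'$ is either half of $J$. Starting from $[a,S]$, bisect repeatedly toward one endpoint. After $n\le C\log(2+S)$ steps the interval has length at most $1$, and $\dot X$ varies on it by at most $p\eps$. Doing this for both endpoints yields
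$$
\tfrac12=\dot X(S)-\dot X(a)\le2n\sqrt{8p\eps}+2p\eps,
$$
and the lemma follows.
\end{proof}

\begin{theorem}\label{amp}
If $t<T$ and $A(t)\ge2A(0)$, then
$$
\sigma_*(t)\le C\,A(t)^{-p/2}\log\big(2+tA(t)^{3p/2}\big).
$$
\end{theorem}

\begin{proof}
By \eqref{scale}, we may assume that $A(t)=1$. Since $\sigma_*$ is nonincreasing, we may also assume that $t$ is the first time at which $A=1$. We must show that any $R$ with $1\le R<\sigma_*(t)$ satisfies $R\le C\log(2+t)$. Use \eqref{cauchy} with $I=[0,t]$.

If $t\le R$, then $B=(R/t)^{1/p}\ge1$, and \eqref{max} gives
$$
\tfrac12\le Ct^{1-1/p}R^{1/p-3}\le CR^{-2}.
$$
If $t>R$, then $B\le1$, so $|u_{xx}|$ and $|u_{xxx}|$ are at most $\eps=CR^{-2}$. Either $\eps>1$, in which case $R\le C$, or Lemma \ref{drift} applies with $U=u$, $G=-u_{xx}$ and $S=t$. It gives $R\le C\log(2+t)$.
\end{proof}

\begin{remark}
The solitary wave of speed $c$ has height $A$ with $A^p=(p+1)(p+2)c/2$, and its nearest singularities are at distance $\pi/(p\sqrt c)$ from $\R$. This is a constant multiple of $A^{-p/2}$. We do not know whether the logarithm in Theorem \ref{amp} can be removed.
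\end{remark}

\section{The singularities near the blowup time}\label{blow}

We now suppose that $T<\infty$, which requires $p\ge4$.

\begin{theorem}\label{rate}
Let $u$ be a real solution that blows up at the time $T<\infty$.
\begin{enumerate}
\item For all $t$ close to $T$, $\sigma_*(t)\le CA(t)^{-p/2}\log A(t)$. In particular, $\sigma_*(t)\to0$ as $t\to T$.
\item There is a constant $K$, depending only on $p$, such that
$$
\liminf_{t\to T}\frac{\sigma(t)}{(T-t)^{1/3}}\le K.
$$
\item If $0<\gamma<\frac13$, then $\sigma_*(t)\le(T-t)^\gamma$ for all $t$ close to $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $A(t)\to\infty$, the first statement follows from Theorem \ref{amp}.

For the second, write $\tau=T-t$ and suppose that $\sigma(t)\ge K\tau^{1/3}$ for all $t$ close to $T$, where $K\ge1$ is to be chosen. Apply \eqref{cauchy} with $I=[t-\tau,t]$ and
$$
R=K\tau^{1/3},\qquad B=(R/\tau)^{1/p}=K^{1/p}\tau^{-\beta},\qquad\beta=\frac2{3p}.
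$$
By \eqref{max}, $A$ is locally Lipschitz and $A'\le\kappa(A+B)/\tau$ almost everywhere, with $\kappa=C_3K^{-3}$. The ratio $a=A/B$ therefore satisfies
$$
a'\le\frac{\kappa-(\beta-\kappa)a}{\tau}.
$$
Take $K$ so large that $\kappa\le\beta/3$. As $\int^Tdt/\tau$ diverges, it follows that $a\le2\kappa/\beta\le1$ near $T$. Put $g(t)=\|(u^p)_x(\cdot,t)\|_\infty$. By \eqref{cauchy} with $j=1$,
\begin{equation}\label{g}
g\le\frac{CA^{p-1}B}{R}=\frac{Ca^{p-1}}{\tau}\le\frac{CK^{-3}}{\tau}.
\end{equation}
Increase $K$, depending only on $p$, so that $g\le1/((p-1)\tau)$. The identity
\begin{equation}\label{h1}
\frac d{dt}\int u_x^2\,dx=-\int(u^p)_x\,u_x^2\,dx
\end{equation}
gives $\|u_x\|_2^2\le C'\tau^{-1/(p-1)}$. Since $A^4\le M\|u_x\|_2^2$, we obtain $A^{p-1}\le C'\tau^{-1/4}$. The first inequality in \eqref{g} now yields $g\le C'\tau^{-1/4-\beta-1/3}$, which is integrable. By \eqref{h1}, $\|u_x\|_2$ stays bounded as $t\to T$, a contradiction.

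For the third statement, fix $\eta\in(0,1/p)$ and an integer $k\ge4$ with $9/(k-\frac12)\le\eta$. Let $t$ be close to $T$. We may assume that $R=\sigma_*(t)$ is positive, and it is small by the first statement. For each $t'\le t$, either $A(t')\le C'$ or $R\le\sigma_*(t')\le CA(t')^{-p/2}\log A(t')$. In both cases, $R^{2/p}A(t')\le R^{-\eta}$ once $R$ is small enough. Let
$$
v(x,s)=R^{2/p}u(Rx,R^3s),\qquad s_1=t/R^3\ge1.
$$
On $[0,s_1]$ we have $\|v\|_\infty\le R^{-\eta}$ and $\|v\|_2^2\le M/R$, and \eqref{cauchy} gives $\|\partial_x^jv\|_\infty\le C_jR^{-\eta}$. The derivative of $\|\partial_x^kv\|_2^2$ with respect to $s$ is a sum of integrals of products of $p+2$ derivatives of $v$. Estimate three of the factors by the Gagliardo--Nirenberg inequality
$$
\|\partial_x^jv\|_3^3\le C_j\|v\|_2^2\,\|\partial_x^{3j}v\|_\infty
$$
and the others in $L^\infty$. The derivative is then at most $C'R^{-1-p\eta}\le C'R^{-2}$. Since $\|\partial_x^kv(\cdot,0)\|_2\le C'$, integration gives $\|\partial_x^kv(\cdot,s_1)\|_2^2\le C'R^{-5}\le R^{-6}$.

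Now consider times $s\ge s_1$, for as long as
\begin{equation}\label{boot}
\|v\|_\infty\le2R^{-\eta},\qquad\|\partial_x^kv\|_2\le2R^{-3}.
\end{equation}
The inequality $\|\partial_x^jv\|_\infty\le C_k\|v\|_\infty^{1-\theta}\|\partial_x^kv\|_2^\theta$, with $\theta=j/(k-\frac12)$, shows that $\|\partial_x^jv\|_\infty\le C_kR^{-2\eta}$ for $j\le3$. By \eqref{max} and the usual commutator estimate,
\begin{align*}
\frac d{ds}\|v\|_\infty&\le C_kR^{-2\eta},\\
\frac d{ds}\|\partial_x^kv\|_2&\le C_k\|v\|_\infty^{p-1}\|v_x\|_\infty\|\partial_x^kv\|_2
\le C_kR^{-(p+1)\eta}\|\partial_x^kv\|_2.
\end{align*}
Thus \eqref{boot} persists, and $v$ does not blow up, while $s-s_1\le R^{(p+1)\eta}/C'$. This means that $R^{3+(p+1)\eta}\le C'(T-t)$. As $\eta$ is arbitrarily small, the proof is complete.
\end{proof}

The singularities can also be located along the axis. Call $x_*\in\R$ a \emph{blowup point} if $u$ is unbounded in every neighborhood of $(x_*,T)$. The first assertion below also covers solutions whose peak escapes to infinity as $t\to T$, as in \cite{MMR}.

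\begin{theorem}\label{local}
There is a constant $C_*=C_*(p)$ with the following property. If
$$
R=\frac{C_*(1+M)}{u(x,t)^2}\le\min(1,t^{1/3}),
$$
then $\rho(x,t')<R$ for some $t'\in[t-R^3,t]$. Consequently, $\liminf_{t\to T}\rho(x_*,t)=0$ at every blowup point $x_*$.
\end{theorem}

\begin{proof}
Otherwise, by Proposition \ref{hartogs}, $u$ is a holomorphic solution in $D(x,R)\times[t-R^3,t]$. There is a real $x'$ with $|x'-x|<R/2$ and $u(x',t)^2\le M/R$. Apply \eqref{harn} with $B=R^{-2/p}$, noting that $B\le R^{-1/2}$ because $p\ge4$ and $R\le1$. This gives $u(x,t)^2\le C(1+M)/R$, which is false if $C_*>C$. For the last assertion, take $(x_n,t_n)\to(x_*,T)$ with $|u(x_n,t_n)|\to\infty$ and use \eqref{rho}.
\end{proof}

When the blowup has a profile, the singularities of the profile give a more precise bound.

\begin{proposition}\label{profile}
Suppose that $t_n\to T$, $\lambda_n\to0$, and $\lambda_n^{2/p}u(x_n+\lambda_n\,\cdot\,,t_n)$ converges weakly in $L^2(-r,r)$ to a function $W$ that has no holomorphic extension to $D(0,r)$. Then, for each $\delta>0$ and all large $n$, there is a time $t_n'\in[t_n-\delta\lambda_n^3,t_n]$ with $\rho(x_n,t_n')<r\lambda_n$.
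\end{proposition}

\begin{proof}
If not, then along a subsequence the functions $\lambda_n^{2/p}u(x_n+\lambda_nz,t_n+\lambda_n^3s)$ are holomorphic solutions in $D(0,r)\times[-\delta,0]$. At $s=0$ they are bounded in $L^2(-r,r)$, and so, by \eqref{harn}, on compact subsets of $D(0,r)$. Montel's theorem then provides a holomorphic extension of $W$.
\end{proof}

For $p=4$, let $Q=(15\sech^22x)^{1/4}$. Martel and Merle \cite{MM2} proved that every blowing-up solution with mass close enough to that of $Q$ converges weakly in $H^1$ to $\pm Q$, after translation and rescaling. Proposition \ref{profile} applies to all of these solutions with any $r>\pi/4$.

\section{Finite time blowup of complex-valued solutions}\label{cplx}

The blowing-up solutions of \cite{BW,BVW} are vertical translates of two-soliton solutions. The same mechanism operates without explicit formulas, for every $p\ge2$.

Let $0<r_0\le\infty$, and suppose that $e^{r|\xi|}\hat\phi\in L^2(\R)$ for all $r<r_0$. For $|y|<r_0$, let $u^y$ be the complex-valued solution of \eqref{gkdv} in $H^4$ with initial value $\phi(\cdot+iy)$, and let $T(y)$ be its maximal time of existence. We use the local theory of \cite{KPV}, which proceeds by contraction and so applies to complex data (see also \cite{Zh}). The local existence time depends only on the $H^4$-norm of the data. The data whose solutions exist beyond a time $\tau$ form an open set, and on this set the solution depends holomorphically on the data, with values in $C([0,\tau];H^4)$. In particular, $T(y)$ is lower semicontinuous, and the $H^4$-norm of $u^y$ blows up at $T(y)$ if this time is finite.

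\begin{lemma}\label{translate}
If $T(y)>\tau$ for all $y$ in an open interval $Y$, then $u(x+iy,t)=u^y(x,t)$ is a holomorphic solution in $(\R+iY)\times[0,\tau]$. If $\phi$ is real, then $T(y)$ is a nonincreasing function of $|y|$.
\end{lemma}

\begin{proof}
The map $z\mapsto\phi(\cdot+z)$ is holomorphic with values in $H^4$. Hence so is the map taking $z=x+iy$ to the corresponding solution $u^y(\cdot+x,t)$. Evaluation at the origin gives the first assertion.

If $\phi$ is real, then $u^{-y}=\overline{u^y}$. Fix $y_1\in(0,r_0)$, let $T_1=\inf_{|y|\le y_1}T(y)>0$, and suppose that $T_1<T(y_1)$. By the three-lines theorem,
$$
\|u^y(\cdot,t)\|_{H^4}\le\|u^{y_1}(\cdot,t)\|_{H^4}\le C',\qquad|y|\le y_1,\quad t<T_1.
$$
All these solutions therefore continue to a common time beyond $T_1$, which is absurd.
\end{proof}

\begin{theorem}\label{complex}
With this notation, the following statements hold.
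\begin{enumerate}
\item There is a constant $C=C(p)$ such that, if $R>0$, $|\Im z_0|+R<r_0$ and
$$
|\phi'(z_0)|>\frac CR\big(|\phi(z_0)|+R^{-2/p}\big),
$$
then $T(y)\le R^3$ for some $y$ with $|y-\Im z_0|<R$.
\item If $\phi$ is real and nonzero and $r_0=\infty$, then $u^y$ blows up for all large $|y|$, and $T(y)\to0$ as $|y|\to\infty$.
\item If $\phi$ is real and $T(0)<\infty$, then $T(y)<T(0)$ for every $y\ne0$, and $T(y)\to T(0)$ as $y\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If the conclusion of the first statement fails, Lemma \ref{translate} gives a holomorphic solution in $D(z_0,R)\times[0,R^3]$, and \eqref{grad} at $t=0$ contradicts the hypothesis. If the second statement fails, then by monotonicity there is a $\tau>0$ with $T(y)>\tau$ for all $y$. Theorem \ref{liouville} then forces $\phi$ to be constant, hence zero. Finally, if $T(y)=T(0)<\infty$ for some $y\neq0$, then $\sigma(t)\ge|y|$ for all $t<T(0)$ by Lemma \ref{translate}, contrary to Theorem \ref{rate}. The limit as $y\to0$ follows from lower semicontinuity.
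\end{proof}

The second statement applies, for example, to $\phi(x)=ae^{-x^2}$ with any real $a\neq0$. The third shows that every real blowup from analytic data is a limit of complex blowups occurring strictly earlier. Lower semicontinuity also recovers the known fact \cite{KM} that $\sigma_*(t)>0$ for $t<T(0)$. For such data, therefore, the real solution blows up at a finite time if and only if $\sigma_*$ tends to zero at that time.

\section{Coupled systems and other dispersion relations}\label{sys}

The form of the linear term played little part in Section \ref{disc}. We finish by showing that blowup within a fixed strip is impossible for a large class of systems
\begin{equation}\label{system}
u_t+\mathcal Lu+F(u)_x=0,\qquad u(x,t)\in\C^n.
\end{equation}
Here $F$ is a polynomial map of degree $q\ge2$, whose homogeneous part $F_q$ of degree $q$ vanishes only at the origin of $\C^n$. The operator $\mathcal L$ is a Fourier multiplier. Its matrix symbol $\ell$ is bounded on $[-1,1]$, is $C^1$ for $|\xi|\ge1$, and satisfies $|\ell(\xi)|+|\ell'(\xi)|\le C'|\xi|^{m-1}$ there, for some integer $m\ge1$. The class includes the generalized Benjamin--Ono, fractional KdV, Whitham and Kawahara equations. It also includes the coupled KdV systems discussed in \cite{BVW}, when the two homogeneous nonlinearities have the same degree and no common factor.

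Since $\mathcal L$ may be nonlocal, we work in the space $G^r$ with norm $\|e^{r|\xi|}\hat u\|_2$. Recall the following form of the Paley--Wiener theorem. A bounded function on $\R$ has spectrum in $[-a,a]$ if and only if it extends to an entire function that is $O(e^{a|\Im\zeta|})$. The next lemma takes the place of Lemma \ref{hopf}.

\begin{lemma}\label{band}
Let $U$ be a holomorphic solution of $U_s+F_q(U)_\zeta=0$ in $\C\times J$, with $|U|\le C'e^{2|\Im\zeta|}$. Then $U_\zeta=0$.
\end{lemma}

\begin{proof}
Suppose that $U(\cdot,s)$ has spectrum in $[-a,a]$ for every $s\in J$, as it does for $a=2$. Test the equation against Schwartz functions whose Fourier transforms are supported outside $[-a,a]$. This shows that $F_q(U)_\zeta$, and hence $F_q(U)$, has spectrum in $[-a,a]$ for every $s$. By the hypothesis on $F_q$,
$$
|U|^q\le C'|F_q(U)|\le C'e^{a|\Im\zeta|},
$$
so the spectrum of $U(\cdot,s)$ lies in $[-a/q,a/q]$. By iteration, it lies in $\{0\}$. Being bounded on $\R$, $U(\cdot,s)$ is constant.
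\end{proof}

\begin{theorem}
Let $u\in C([0,T);G^r)$ solve \eqref{system}, where $r>0$ and $T\le\infty$, and suppose that $\sup_{t<T}\|u(\cdot,t)\|_2<\infty$. Then, for each $r'<r$, $u$ is bounded on $\{|\Im z|\le r'\}\times[0,T)$. In particular, $u$ and all its spatial derivatives are bounded on $\R\times[0,T)$.
\end{theorem}

\begin{proof}
Fix $r_1\in(r',r)$, and let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-2,2]$. The symbol $(1-\chi)\ell/(i\xi)^m$ lies in $H^1(\R)$, so it is the Fourier transform of an integrable function. The symbol $\chi\ell$ is bounded and has compact support. Together with the $L^2$ bound, this gives
\begin{equation}\label{L}
|\mathcal Lu(z,t)|\le C'\Big(1+\sup_{x\in\R}|\partial_z^mu(z+x,t)|\Big),\qquad|\Im z|\le r_1.
\end{equation}
Fix $t_0\in(0,T)$. For $t_1\in[t_0,T)$ and $j=0,1$, put
$$
N_j(y)=\sup\{|\partial_z^ju(z,t)|:\ |\Im z|\le y,\ 0\le t\le t_1\}.
$$
These functions are continuous on $[0,r_1]$, and $N_0(y')-N_0(y)\le\int_y^{y'}N_1$ for $y<y'$. Let $K=K(t_1)\ge1$ be the smallest number for which
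\begin{equation}\label{K2}
N_1(y)\le\frac K{r_1-y}\Big(N_0(y)+\frac{K^m}{(r_1-y)^m}\Big),\qquad0\le y<r_1.
\end{equation}

We claim that $K(t_1)$ is bounded. If $K>1$, equality holds in \eqref{K2} at some $y_*$. Set $\nu=K/(r_1-y_*)$ and $H=N_0(y_*)+\nu^m$. Choose $(z_*,t_*)$ with $|\Im z_*|\le y_*$, $t_*\le t_1$ and $|u_z(z_*,t_*)|\ge\nu H/2$, and define
$$
U(\zeta,s)=\frac1H\,u\Big(z_*+\frac\zeta\nu,\;t_*+\frac s{\nu H^{q-1}}\Big).
$$
For $y\le(y_*+r_1)/2$, \eqref{K2} gives $N_1\le2\nu(N_0+(2\nu)^m)$. By Gronwall's inequality,
$$
|U(\zeta,s)|\le2^me^{2|\Im\zeta|},\qquad|\Im\zeta|\le K/2,
$$
on a time interval that contains $0$ and has length at least $t_0\nu H^{q-1}$.

Suppose that $K\to\infty$ along a sequence of times $t_1$, so that $\nu\to\infty$ and $H\to\infty$. By \eqref{L} and Cauchy's estimates, the linear term in the equation for $U$ is $O(\nu^{m-1}H^{1-q})=O(1/\nu)$ on every fixed horizontal strip. The flux $H^{-q}F(H\,\cdot\,)$ tends to $F_q$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $\C\times[0,1]$ or on $\C\times[-1,0]$. The limit satisfies the hypotheses of Lemma \ref{band} and has $|U_\zeta(0,0)|\ge\frac12$. This contradiction proves the claim.

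Thus $N_1(y)\le C'(N_0(y)+1)$ for $y\le r'$, uniformly in $t_1$. On the real axis, $|u|^3\le3\int|u|^2|u_x|\,dx$, and hence
$$
N_0(0)^3\le C'N_1(0)\le C'\big(N_0(0)+1\big).
$$
So $N_0(0)$ is bounded independently of $t_1$. By Gronwall's inequality in $y$, the same is true of $N_0(r')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} M. Baldasso and S. Correia, Nonlinear smoothing implies improved lower bounds on the radius of spatial analyticity for nonlinear dispersive equations, arXiv:2507.13083.

\bibitem{BDKM} J.L. Bona, V.A. Dougalis, O.A. Karakashian and W.R. McKinney, Conservative, high-order numerical schemes for the generalized Korteweg--de Vries equation, \emph{Philos. Trans. Roy. Soc. London Ser. A} {\bf 351} (1995).

\bibitem{BGK} J.L. Bona, Z. Gruji\'c and H. Kalisch, Algebraic lower bounds for the uniform radius of spatial analyticity for the generalized KdV equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 22} (2005).

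\bibitem{BVW} J.L. Bona, S. Vento and F.B. Weissler, Singularity formation and blowup of complex-valued solutions of the modified KdV equation, \emph{Discrete Contin. Dyn. Syst.} {\bf 33} (2013).

\bibitem{BW} J.L. Bona and F.B. Weissler, Pole dynamics of interacting solitons and blowup of complex-valued solutions of KdV, \emph{Nonlinearity} {\bf 22} (2009).

\bibitem{Do} A.V. Domrin, On holomorphic solutions of equations of Korteweg--de Vries type, \emph{Trans. Moscow Math. Soc.} {\bf 73} (2012).

\bibitem{JPS} N. Joshi, J.A. Petersen and L.M. Schubert, Nonexistence results for the Korteweg--de Vries and Kadomtsev--Petviashvili equations, arXiv:solv-int/9905010.

\bibitem{KM} T. Kato and K. Masuda, Nonlinear evolution equations and analyticity I, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 3} (1986).

\bibitem{KPV} C.E. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle, \emph{Comm. Pure Appl. Math.} {\bf 46} (1993).

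\bibitem{KKS} K. Khanin, D. Khmelev and A. Sobolevski\u{\i}, On the velocities of Lagrangian minimizers, \emph{Mosc. Math. J.} {\bf 5} (2005).

\bibitem{Ko} H. Koch, Self-similar solutions to super-critical gKdV, \emph{Nonlinearity} {\bf 28} (2015).

\bibitem{Kr} M.D. Kruskal, The Korteweg--de Vries equation and related evolution equations, in \emph{Nonlinear Wave Motion}, Lectures in Appl. Math. {\bf 15}, Amer. Math. Soc., 1974.

\bibitem{KJH} M.D. Kruskal, N. Joshi and R. Halburd, Analytic and asymptotic methods for nonlinear singularity analysis: a review and extensions of tests for the Painlev\'e property, arXiv:solv-int/9710023.

\bibitem{La} Y. Lan, Stable self-similar blow-up dynamics for slightly $L^2$-supercritical generalized KdV equations, \emph{Comm. Math. Phys.} {\bf 345} (2016).

\bibitem{MM1} Y. Martel and F. Merle, Blow up in finite time and dynamics of blow up solutions for the $L^2$-critical generalized KdV equation, \emph{J. Amer. Math. Soc.} {\bf 15} (2002).

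\bibitem{MM2} Y. Martel and F. Merle, Stability of blow-up profile and lower bounds for blow-up rate for the critical generalized KdV equation, \emph{Ann. of Math.} {\bf 155} (2002).

\bibitem{MMR} Y. Martel, F. Merle and P. Rapha\"el, Blow up for the critical generalized Korteweg--de Vries equation. I: Dynamics near the soliton, \emph{Acta Math.} {\bf 212} (2014).

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, \emph{Duke Math. J.} {\bf 139} (2007).

\bibitem{SSF} C. Sulem, P.-L. Sulem and H. Frisch, Tracing complex singularities with spectral methods, \emph{J. Comput. Phys.} {\bf 50} (1983).

\bibitem{Za} L. Zalcman, A heuristic principle in complex function theory, \emph{Amer. Math. Monthly} {\bf 82} (1975).

\bibitem{Zh} B.-Y. Zhang, Analyticity of solutions of the generalized Korteweg--de Vries equation with respect to their initial values, \emph{SIAM J. Math. Anal.} {\bf 26} (1995).

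\end{thebibliography}

\end{document}
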